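\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{{\Z_+}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\col}{\mathscr{C}}
\newcommand{\lang}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mmax}{\mathcal{M}_{\max}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mk}{\#}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title[Fully supported measures of maximal entropy]{On fully supported measures of maximal entropy of shifts with almost specification}
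\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct shift spaces with one-sided almost specification and many fully supported ergodic measures of maximal entropy. This settles a question of Climenhaga and Pavlov [\emph{Ergodic Theory Dynam. Systems} \textbf{39} (2019), 2456--2480]. In our examples every measure of maximal entropy has full support, and these measures form an arbitrarily prescribed metrizable Choquet simplex. The mistake function is doubly logarithmic, and the same shifts have weak specification with logarithmic gaps, which is the least possible order. For ordinary almost specification we find the exact threshold. Every unbounded mistake function allows every simplex of fully supported measures of maximal entropy, whereas a shift with a bounded mistake function has at most one fully supported ergodic measure of maximal entropy.
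\end{abstract}
\maketitle

A shift space with specification has exactly one measure of maximal entropy, and this measure has full support \cite{Bowen}. Uniqueness is lost when specification is weakened. Kwietniak, Oprocha and Rams \cite{KOR} and, independently, Pavlov \cite{Pav1} found shifts with almost or weak specification and several measures of maximal entropy. Climenhaga and Pavlov \cite{CP} did the same for one-sided almost specification. These constructions place the competing measures on disjoint proper subshifts. On the other hand, the Dyck shift \cite{Krieger} has two ergodic measures of maximal entropy which are both fully supported. Climenhaga and Pavlov asked whether a shift with left almost specification, for some sublinear mistake function, can have more than one such measure \cite[Question 1.6]{CP}.

We show that it can. For every metrizable Choquet simplex we build a shift with left almost specification whose measures of maximal entropy form that simplex and all have full support. The mistake function may be $1+2\lfloor\log_2\log_2 n\rfloor$, the one for which \cite{CP} obtained two measures with disjoint supports. For ordinary almost specification any unbounded mistake function suffices (Theorem~\ref{thm:main}). We then prove that this is sharp: if the mistake function is bounded, then at most one ergodic measure of maximal entropy has full support (Theorem~\ref{thm:bounded}). Thus the disjointness of supports in Pavlov's example with four mistakes cannot be replaced by full support.

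The construction rests on the idea of \cite{KOR}. A change of color requires a marker followed by a restricted word. Few mistakes are needed to make a word restricted, yet a convergent series shows that changing colors does not pay in entropy. In \cite{KOR} the marker is a synchronizing word, which rules out two fully supported measures of maximal entropy (see \cite{Thomsen,GRP}). We therefore allow a run of one color to be interrupted by certain long words, after which the run resumes without any further restriction. Every word of the shift occurs in one of these long words. They raise the entropy, but they cancel out of the series. The proof of Theorem~\ref{thm:bounded} is independent of the construction.

\section{Basic notions and notation}

We put $\N=\{1,2,\ldots\}$ and $\Zp=\N\cup\{0\}$. Logarithms with no displayed base are natural. General references are \cite{LM} and \cite{Walters}.

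A \emph{shift space} over a finite alphabet $\alf$ is a nonempty closed set $X\subset\alf^\Z$ with $\sigma(X)=X$, where $\sigma$ is the left shift. Its language is $\lang(X)$, and $\lang_n(X)$ is the set of its words of length $n$. We write $|w|$ for the length of a word, $[w]$ for its cylinder starting at coordinate $0$, and $x_{[i,j)}$ for $x_i\ldots x_{j-1}$. The \emph{distance} between two words of equal length is the number of positions at which they differ. At most $(n|\alf|)^r$ words lie within distance $r$ of a given word of length $n$, and this number is $e^{o(n)}$ if $r=o(n)$.

The topological entropy of $X$ is $h(X)$, and $h(\mu)$ is the entropy of an invariant measure $\mu$. By $\M(X)$ we denote the set of invariant Borel probability measures with the weak$^*$ topology, and by $\Mmax(X)$ the set of measures of maximal entropy. The latter is a nonempty metrizable Choquet simplex, whose extreme points are its ergodic elements. A measure has \emph{full support} if $\mu[w]>0$ for all $w\in\lang(X)$.

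To prescribe a simplex we use the following special case of a theorem of Cecchi Bernales and Donoso. It is not needed for a simplex with $p<\infty$ vertices, since then one may let $Z$ consist of $p$ fixed points.

\begin{theorem}[{\cite[Theorem 1.4]{CD}}]\label{thm:CD}
For every nonempty metrizable Choquet simplex $\Delta$ there is a shift space $Z$ such that $\M(Z)$ is affinely homeomorphic to $\Delta$ and $|\lang_n(Z)|=O(n^{5/4})$.
\end{theorem}

\section{Weak forms of specification}

By a \emph{mistake function} or a \emph{gap function} we mean a nondecreasing function $g\colon\N\to\N$ with $g(n)/n\to0$.

A shift space $X$ has \emph{almost specification} with mistake function $g$ if for all $w_1,\ldots,w_k\in\lang(X)$ there are words $w_i'$ within distance $g(|w_i|)$ of $w_i$ such that $w_1'\ldots w_k'\in\lang(X)$. This notion goes back to Pfister and Sullivan \cite{PS} and Thompson \cite{T}. Pavlov \cite{Pav1} showed that it does not imply uniqueness of the measure of maximal entropy even for $g\equiv4$.

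Following \cite{CP}, we say that $X$ has \emph{right almost specification} with mistake function $g$ if for all $u,w\in\lang(X)$ there is $w'$ within distance $g(|w|)$ of $w$ with $uw'\in\lang(X)$. In \emph{left almost specification} the word $u$ is changed instead, in at most $g(|u|)$ places. Reversing all sequences exchanges the two properties, and each of them implies almost specification. Climenhaga and Pavlov proved that either one gives uniqueness when $g$ is bounded, but not when $g(n)=1+2\lfloor\log_2\log_2n\rfloor$.

Finally, $X$ has \emph{weak specification} with gap function $f$ if for all $w_1,\ldots,w_k\in\lang(X)$ and all integers $n_i\ge f(|w_i|)$, $2\le i\le k$, there are words $v_i$ of length $n_i$ with $w_1v_2w_2\ldots v_kw_k\in\lang(X)$. If $\liminf f(n)/\log n=0$, then the measure of maximal entropy is unique \cite{Pav2}. Otherwise there may be two ergodic ones with disjoint supports \cite{Pav1}.

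\section{Almost specification and fully supported measures}

In this section we describe one family of shift spaces in which every measure of maximal entropy has full support, and the simplex of these measures is prescribed. The family includes
\begin{enumerate}
\item shifts with almost specification and an arbitrary unbounded mistake function;
\item shifts which have both right almost specification with a doubly logarithmic mistake function and weak specification with logarithmic gaps.
\end{enumerate}
We first work with general parameters and choose them at the end.

\subsection{Construction of $X$}

\subsubsection{Parameters}
We fix the following data:
\begin{itemize}
\item a shift space $Z$ with $h(Z)=0$ over an alphabet $\col$ of \emph{colors};
\item an integer $q\ge2$ and the set $Q=\{0,\ldots,q-1\}$ of \emph{digits};
\item nonempty sets $R_m\subset Q^m$ for $m\in\Zp$, and a nondecreasing function $\theta\colon\Zp\to\Zp$ with $\theta(m)=o(m)$, such that every word of $Q^m$ is within distance $\theta(m)$ of $R_m$;
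\item a nondecreasing function $\gamma\colon\Zp\to\N$;
\item a function $\zeta\colon\N\to[0,\infty)$ with $\zeta(n)\to\infty$ and $\zeta(n)\le\sqrt n$.
\end{itemize}
We say that $R=\bigcup_m R_m$ is \emph{prefix-closed} if it contains all prefixes of its elements. Throughout the section we assume that
\begin{equation}\label{condition}
\beta:=\frac1q\sum_{m=0}^\infty|\lang_m(Z)|\,\frac{|R_m|}{q^m}+\sum_{m=0}^\infty|\lang_m(Z)|\,q^{-\gamma(m)}<1.
\end{equation}
If $Z$ consists of $p$ fixed points and $R_m$ prescribes $r(m)$ digits, then the first term equals $(1+p\sum_{m\ge1}q^{-r(m)})/q$. This is the quantity that decides intrinsic ergodicity in \cite{KOR}.

\subsubsection{Definition of $X$}
Let $\alf=(\col\times Q)\cup\{\mk\}$. We call $\mk$ the \emph{marker}, and the other symbols \emph{letters}. A word made of letters has a row of colors and a row of digits. It is \emph{admissible} if its row of colors belongs to $\lang(Z)$. It is \emph{restricted} if, in addition, its row of digits belongs to $R$. The empty word is restricted.

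We define words $C_1,C_2,\ldots$ over $\alf$, called \emph{capsules}, by recursion. Let $k\ge0$ and suppose that $C_1,\ldots,C_k$ are known. A \emph{run of level $k$} is a word obtained from an admissible word, its \emph{skeleton}, by inserting finitely many copies of $C_1,\ldots,C_k$ before, between or after its letters. A \emph{free word of level $k$} is a word of one of the forms
\begin{itemize}
\item $\mk V$, where $V$ is a run of level $k$ with a restricted skeleton;
\item $\mk^{\gamma(m)}V$, where $V$ is any run of level $k$ with a skeleton of length $m$.
\end{itemize}
Let $\G_k$ be the set of finite concatenations of free words of level $k$, including the empty one. Choose $U_{k+1}\in\G_k$ which contains a letter and has all words of $\G_k$ of length at most $k+1$ as subwords. Put
\[
C_{k+1}=\mk^{D_{k+1}}\,U_{k+1}\,\mk^{D_{k+1}},
\]
where $D_{k+1}\in\N$ is larger than $|C_1|,\ldots,|C_k|$ and so large that
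\begin{equation}\label{padding}
|U_{k+1}|\le\zeta(n)\quad\text{for all }n>D_{k+1}.
\end{equation}
This completes the recursion.

By a \emph{run} or a \emph{free word} we mean one of any level. Elements of $\G=\bigcup_k\G_k$ are called \emph{good}. We let $X$ be the shift space whose language consists of all subwords of good words. This language is extendable in both directions because $\mk$ is a free word.

Three observations will be used repeatedly. First, $C_k\in\G_{k-1}$. Second, every word of $\lang(X)$ occurs in all capsules with a sufficiently large index. Third, the letters and the capsules together form a prefix code. Indeed, $C_k$ begins with a block of markers followed by a letter, and the length of this block lies in $[D_k,D_{k+1})$. Hence a concatenation of letters and capsules can be parsed in only one way.

\subsection{Dynamics of $X$}

\begin{lemma}\label{lem:split}
Every nonempty $T\in\lang(X)$ can be written as $T=T^-\,V\,G\,E\,T^+$, where some factors may be empty and
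\begin{enumerate}[(a)]
\item $T^-$ is a block of markers, or a suffix of some $C_k$ longer than $D_k$;
\item $V$ is a run and $G$ is good;
\item $E$ is empty, or is a prefix of a free word and equals $\mk^jV'$ with $j\ge1$ and $V'$ a run;
\item $T^+$ is a block of markers, or a prefix of some $C_k$ longer than $D_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the least $l$ such that $T$ is a subword of a word of $\G_l$. Split that word into free words of level $l$, and split these into \emph{tokens}: markers, letters and capsules. Since $C_i\in\G_{i-1}$, the minimality of $l$ shows that $T$ does not lie inside one capsule token. So $T$ consists of a proper suffix of a capsule, a string of whole tokens, and a proper prefix of a capsule, any of which may be empty. Let $T^+$ be the last of these three parts.

Cut the string of whole tokens before each token that starts a free word. The part after the last cut is $E$, and the parts between cuts form $G$. If there is no cut, then $E$ and $G$ are empty. The remaining initial part has the form $\mk^iV$ with $V$ a run. If $i>0$, then the token preceding it is a marker, so the capsule suffix is empty and we put $T^-=\mk^i$. If $i=0$, we let $T^-$ be the capsule suffix. It remains to note that a prefix or suffix of $C_k$ of length at most $D_k$ consists of markers.
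\end{proof}

\begin{lemma}\label{lem:repair}
Every $T\in\lang_n(X)$ is within distance $1+2\theta(n)+2\zeta(n)$ of a good word. If $R$ is prefix-closed, then all prefixes of good words are good, and the bound improves to $1+\theta(n)+\zeta(n)$.
\end{lemma}
\begin{proof}
We make each factor from Lemma~\ref{lem:split} good. Blocks of markers are already good. If $T^-$ is a suffix of $C_k$ longer than $D_k$, then $n>D_k$. In this case we turn $T^-$ into a block of markers with at most $|U_k|\le\zeta(n)$ changes. The same applies to $T^+$.

If the skeleton of $V$ is empty, then $V$ is a concatenation of capsules, so it is good. Otherwise we replace the first letter of the skeleton by $\mk$, and make the rest of the skeleton restricted by changing at most $\theta(n)$ digits. This produces a concatenation of capsules followed by a free word. In $E=\mk^jV'$ it suffices to change at most $\theta(n)$ digits of the skeleton of $V'$. The first bound follows.

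Now let $R$ be prefix-closed. We show by induction on $k$ that prefixes of words of $\G_k$ are good. It is enough to consider a free word $\mk^jV$ of level $k$. A prefix of it is either a block of markers or a word $\mk^jV'C'$. Here $V'$ is a run whose skeleton is a prefix of the skeleton of $V$, and $C'$ is empty or a prefix of some $C_i\in\G_{i-1}$ with $i\le k$. The word $\mk^jV'$ is good because $R$ is prefix-closed and $\gamma$ is nondecreasing. The word $C'$ is good by induction. In particular, $E$ and $T^+$ need no changes, which gives the second bound.
\end{proof}

\begin{proposition}\label{prop:spec}
Let $g$ be a mistake function and $f$ a gap function.
\begin{enumerate}[(i)]
\item If $g\ge1+2\theta+2\zeta$, then $X$ has almost specification with $g$.
\item If $R$ is prefix-closed and $g\ge1+\theta+\zeta$, then $X$ has right almost specification with $g$.
\item Suppose that $R$ is prefix-closed, $f\ge\gamma$, and $f(n)\ge2\gamma(n)+\zeta(n)$ whenever $\zeta(n)>0$. Then $X$ has weak specification with $f$.
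\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:repair}, as $\G$ is closed under concatenation. If $R$ is prefix-closed, then every word of $\lang(X)$ is a suffix of a good word. It can therefore be followed by any good word, which gives (ii).

For (iii) it suffices to make each $T\in\lang_n(X)$ good by prepending at most $f(n)$ symbols, since we may always prepend further markers. In Lemma~\ref{lem:split} the word $GET^+$ is good, so only $T^-V$ matters. If $T^-$ is a block of markers, then $\mk^{\gamma(n)}T^-V$ is good.

Otherwise $T^-=T'\mk^{D_k}$, where $T'$ is a suffix of $\mk^{D_k}U_k$, and $0<|U_k|\le\zeta(n)$ by \eqref{padding}. If $D_k\ge\gamma(n)$, then $\mk^{D_k}V$ is good, and $T'$ becomes good after prepending at most $|U_k|$ symbols. If $D_k<\gamma(n)$, we prepend at most $D_k+|U_k|$ symbols to obtain the run $C_kV$, and then we prepend $\mk^{\gamma(n)}$. In both cases at most $2\gamma(n)+\zeta(n)$ symbols are used.
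\end{proof}

\subsection{Entropy of $X$}
The lengths of the capsules are distinct, so there is a unique $\lambda>q$ with
\[
\frac q\lambda+\sum_{k=1}^\infty\lambda^{-|C_k|}=1.
\]
Let $\Gamma$ be the set of finite concatenations of capsules, including the empty one. Then
\begin{equation}\label{Gamma}
\sum_{\pi\in\Gamma}\lambda^{-|\pi|}=\Big(1-\sum_{k=1}^\infty\lambda^{-|C_k|}\Big)^{-1}=\frac\lambda q.
\end{equation}
By continuity, the series on the left still converges if $\lambda$ is decreased slightly. The next lemma shows that the capsules do not disturb \eqref{condition}.

\begin{lemma}\label{lem:count}
For $j\in\Zp$, at most $\lambda^n\beta^j/(1-\beta)$ words of length $n$ are concatenations of $j$ or more free words. Moreover, $h(X)\le\log\lambda$.
\end{lemma}
\begin{proof}
Fix $i\ge1$ and an admissible word of length $m$. Elements of $\Gamma$ can be inserted into it at $m+1$ places. By \eqref{Gamma}, the sum of $\lambda^{-|\mk^iV|}$ over all runs $V$ with this skeleton is
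\[
\lambda^{-i-m}(\lambda/q)^{m+1}=\lambda^{1-i}q^{-m-1}\le q^{-i-m}.
\]
Summing over both kinds of free words $F$ gives $\sum_F\lambda^{-|F|}\le\beta$, and the first claim follows. Taking $j=0$ and using Lemma~\ref{lem:repair}, we get $|\lang_n(X)|\le e^{o(n)}\lambda^n$.
\end{proof}

\subsection{Measures of maximal entropy of $X$}
Let $\Xi=Q\times\Gamma$. For $\xi=(b,\pi)\in\Xi$ put $\ell(\xi)=1+|\pi|$ and $P(\xi)=\lambda^{-\ell(\xi)}$. By \eqref{Gamma}, $P$ is a probability vector, and $\ell$ has a finite exponential moment. Let $\bar\ell$ be the mean of $\ell$.

Given $z\in Z$ and $\xi=(b_i,\pi_i)_{i\in\Z}\in\Xi^\Z$, let $x(z,\xi)$ be the concatenation of the words $(z_i,b_i)\pi_i$, $i\in\Z$, with the letter $(z_0,b_0)$ at coordinate $0$. Every run is a suffix of a free word, so $x(z,\xi)\in X$. For a continuous function $\psi$ on $X$ put
\[
\hat\psi(z)=\int\sum_{0\le j<\ell(\xi_0)}\psi\big(\sigma^jx(z,\xi)\big)\,dP^\Z(\xi).
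\]
For $\nu\in\M(Z)$ define $\Phi(\nu)$ by
\[
\int\psi\,d\Phi(\nu)=\frac1{\bar\ell}\int\hat\psi\,d\nu.
\]
Thus $\Phi(\nu)$ is the image of the invariant probability measure on the tower of height $\ell(\xi_0)$ over $(Z\times\Xi^\Z,\nu\times P^\Z)$. In particular, $\Phi(\nu)\in\M(X)$. If $\psi$ depends only on the coordinates $0,\ldots,r-1$, then so does $\hat\psi$.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is affine, continuous and injective. Each $\Phi(\nu)$ has full support and entropy $\log\lambda$. In particular, $h(X)=\log\lambda$.
\end{lemma}
\begin{proof}
The map is affine by definition, and it is continuous by the last remark above. Each capsule has positive $\Phi(\nu)$-measure, so $\Phi(\nu)$ has full support.

Let $Y$ be an admissible word of length $r\ge1$ with row of colors $y$, and let $\psi$ be the indicator of $[Y]$. Capsules begin and end with a marker. Hence the term $j=0$ in $\hat\psi(z)$ contributes $q^{-1}\lambda^{1-r}1_{[y]}(z)$. The terms with $j>0$ count occurrences of $Y$ inside single capsules, so they do not depend on $z$. Therefore $\Phi(\nu)[Y]$ determines $\nu[y]$, and $\Phi$ is injective.

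On the tower, let $\eta_i$ be the value of the pair $(\xi_0,j)$ after $i$ steps, where $j$ is the height of the point. The process $(\eta_i)$ generates the tower of height $\ell(\xi_0)$ over the Bernoulli shift $(\Xi^\Z,P^\Z)$. Its Shannon entropy $H(\eta_0)$ is finite, because $\ell$ has a finite second moment. By Abramov's formula the process has entropy $H(P)/\bar\ell=\log\lambda$.

The values $\eta_0$ and $\eta_{n-1}$ describe and locate the first and the last of the words $(z_i,b_i)\pi_i$ that meet $[0,n)$, apart from their colors. The part of $x_{[0,n)}$ between these two words has a unique parsing into letters and capsules. So $\eta_0$, $\eta_{n-1}$ and $x_{[0,n)}$ determine $\eta_0,\ldots,\eta_{n-1}$, and
\[
n\log\lambda\le H(\eta_0,\ldots,\eta_{n-1})\le H(x_{[0,n)})+2H(\eta_0).
\]
Thus $h(\Phi(\nu))\ge\log\lambda$, and Lemma~\ref{lem:count} gives equality.
\end{proof}

To exclude other measures of maximal entropy we need a large deviation estimate. We regard a function $\psi\colon\alf^r\to\mathbb R$ as a function of $x_{[0,r)}$. For a word $W$, let $S(W)$ be the sum of $\psi$ over the $\max(0,|W|-r+1)$ consecutive subwords of $W$ of length $r$.

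\begin{lemma}\label{lem:LD}
If $\int\psi\,d\Phi(\nu)<0$ for all $\nu\in\M(Z)$, then there is $\lambda'<\lambda$ such that the number of good words $G$ of length $n$ with $S(G)\ge0$ is $O(\lambda'^{\,n})$.
\end{lemma}
\begin{proof}
Put $a=r\max|\psi|$, so that $S(WW')\le S(W)+S(W')+a$. There is $m_0\in\N$ such that
\[
\sum_{0\le i<m_0}\hat\psi(\sigma^iz)<-2a\quad\text{for all }z\in Z.
\]
Otherwise a limit of empirical measures would be some $\nu\in\M(Z)$ with $\int\hat\psi\,d\nu\ge0$.

For $y=y_0\ldots y_{m-1}\in\lang_m(Z)$ and $\xi\in\Xi^m$, let $V(y,\xi)$ be the run $(y_0,b_0)\pi_0\ldots(y_{m-1},b_{m-1})\pi_{m-1}$. Note that $P^m(\xi)=\lambda^{-|V(y,\xi)|}$. The $P^m$-mean of $S(V(y,\xi))$ differs by at most $a$ from $\sum_{i<m}\hat\psi(\sigma^iz)$, for any $z\in[y]$. Hence $S(V(y,\xi))+a$ has negative mean for each of the finitely many $y\in\lang_{m_0}(Z)$.

For $t,\delta>0$ put
\[
\wt(W)=\lambda^{-|W|}\exp\big(t(S(W)+a)+\delta|W|\big).
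\]
Then $\wt(WW')\le\wt(W)\wt(W')$. We have $|S(W)|\le|W|\max|\psi|$, and $\ell$ has an exponential moment, so we may differentiate at $t=\delta=0$. Choosing first $t$ and then $\delta$ small enough, we obtain $\varrho\in(0,1)$ such that
\[
\sum_{\xi\in\Xi^{m_0}}\wt(V(y,\xi))\le\varrho\quad\text{for all }y\in\lang_{m_0}(Z).
\]
We also take $t,\delta$ so small that $\wt$ is summable over the words $\mk^j$ and over $\Gamma$. By submultiplicativity, $\sum_\xi\wt(V(y,\xi))=O(\varrho^{m/m_0})$, uniformly in $y\in\lang_m(Z)$. Every free word has the form $\mk^j\pi V(y,\xi)$ with $\pi\in\Gamma$. Since $h(Z)=0$, it follows that
\[
K:=1+\sum_{F\text{ free}}\wt(F)<\infty.
\]

Choose $\eps>0$ with $K^\eps\le e^{\delta/2}$. The nonempty concatenations of at most $\eps n$ free words have total weight at most $K^{\eps n}$. A word $G$ of length $n$ with $S(G)\ge0$ has weight at least $\lambda^{-n}e^{\delta n}$. So at most $\lambda^ne^{-\delta n/2}$ such words are concatenations of at most $\eps n$ free words. By Lemma~\ref{lem:count}, the remaining good words of length $n$ number at most $\lambda^n\beta^{\eps n}/(1-\beta)$.
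\end{proof}

\begin{proposition}\label{prop:mme}
The map $\Phi$ is an affine homeomorphism from $\M(Z)$ onto $\Mmax(X)$. Every measure of maximal entropy of $X$ has full support.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Phi}, $\Phi(\M(Z))$ is a compact convex subset of $\Mmax(X)$. In view of the ergodic decomposition, it remains to show that every ergodic $\mu\notin\Phi(\M(Z))$ has $h(\mu)<\log\lambda$.

By the Hahn--Banach theorem, the density of locally constant functions and invariance, there are $\psi\colon\alf^r\to\mathbb R$ and $c>0$ such that $\int\psi\,d\mu>c$ and $\psi$ satisfies the hypothesis of Lemma~\ref{lem:LD}. By the Birkhoff and Shannon--McMillan--Breiman theorems, at least $e^{nh(\mu)-o(n)}$ words $T\in\lang_n(X)$ satisfy $S(T)\ge cn$. By Lemma~\ref{lem:repair} each of them is within distance $o(n)$ of a good word $G$. Changing one symbol alters $S$ by at most $2r\max|\psi|$, so $S(G)\ge0$ for large $n$. Lemma~\ref{lem:LD} now gives $e^{nh(\mu)-o(n)}\le e^{o(n)}\lambda'^{\,n}$.
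\end{proof}

\subsection{Two choices of $R$}
The use of covering codes for restrictions is due to Pavlov \cite{Pav1}. Placing them along blocks of doubly exponential length follows \cite{CP}. For each $s\in\N$ the binary Hamming code contains a proportion $2^{-s}$ of the binary words of length $2^s-1$, and every such word is within distance one of the code \cite{MS}.

Let $q$ be even, and let $I$ be a set of $2^s-1$ positions. A word of digits \emph{passes the check on $I$} if the parities of its digits on $I$ form a Hamming codeword. This has probability $2^{-s}$ under the uniform distribution, and it can always be achieved by changing at most one digit in $I$.

\begin{lemma}\label{lem:codes}
There is a nondecreasing function $J\colon\N\to\Zp$ with $J(m)\le1.95\log_2\log_2(m+1)$ and with the following property. For each $n_0\ge3$ there is $K$ such that, for every even $q$, we can choose $R$ and $\theta$ with $\theta(m)=0$ for $m\le n_0$ in either of two ways:
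\begin{enumerate}[(a)]
\item $\theta(m)=3$ for $m>n_0$, and $|R_m|q^{-m}\le Km^{-3}$ for $m\ge1$;
\item $R$ is prefix-closed, $\theta(m)=J(m)$ for $m>n_0$, and $|R_m|q^{-m}\le Km^{-7/3}$ for $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $R_m=Q^m$ for $m\le n_0$.

(a) For $m>n_0$ take the largest $s$ with $3(2^s-1)\le m$. Let $R_m$ consist of the words which pass the check on three fixed disjoint sets of $2^s-1$ positions. As $2^s>m/6$, we have $|R_m|q^{-m}\le(6/m)^3$.

(b) Put $s_j=\lceil(10/7)^j\rceil$. Divide $\N$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_j|=2^{s_j}-1$, and let $M_j=\max I_j$. Let $J(m)$ be the number of $j$ with $M_j\le m$. Let $R_m$ consist of the words which pass the check on $I_j$ for all $j$ with $n_0<M_j\le m$. This family is prefix-closed, and $J(m)$ changes suffice to reach $R_m$.

Write $J=J(m)$. We have $(10/7)^J\le\log_2(m+1)$, which gives the bound on $J$ since $1/\log_2(10/7)<1.95$. Furthermore,
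\[
s_1+\ldots+s_J\ge\tfrac73(10/7)^{J+1}-\tfrac{10}3,
\qquad m<M_{J+1}=O\big(2^{(10/7)^{J+1}}\big).
\]
Up to a factor depending only on $n_0$, the ratio $|R_m|q^{-m}$ is at most $2^{-(s_1+\ldots+s_J)}=O(m^{-7/3})$.
\end{proof}

\subsection{The realization theorem}
We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a nonempty metrizable Choquet simplex. In each of the following two cases there is a shift space $X$ with the stated properties, such that $\Mmax(X)$ is affinely homeomorphic to $\Delta$ and every measure in $\Mmax(X)$ has full support.
\begin{enumerate}[(i)]
\item $X$ has almost specification with any prescribed unbounded mistake function $g$.
\item $X$ has right almost specification with mistake function $g$ and weak specification with gap function $f$, for any prescribed $g$ and $f$ satisfying
\[
g(n)\ge2\log_2\log_2n-O(1)\quad\text{and}\quad\liminf_{n\to\infty}\frac{f(n)}{\log n}>0.
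\]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $Z$ from Theorem~\ref{thm:CD}. For (i), choose $n_0\ge3$ with $g(n_0)\ge7$, use Lemma~\ref{lem:codes}(a), and put
\[
\gamma(m)=m+1,\qquad\zeta(n)=\min\big\{\sqrt n,\ \tfrac12(g(n)-1-2\theta(n))\big\}.
\]
For (ii), note that $g-J\to\infty$, and choose $n_0\ge3$ with $g(n)\ge1+J(n)$ for $n>n_0$. Use Lemma~\ref{lem:codes}(b), and put $\gamma(0)=1$ and
\[
\gamma(m)=\max\{1,\lfloor f(m)/3\rfloor\},\qquad
\zeta(n)=\min\big\{\sqrt n,\ g(n)-1-\theta(n),\ \max\{0,f(n)-2\gamma(n)\}\big\}.
\]
In both cases $\zeta\ge0$ and $\zeta(n)\to\infty$, and none of $\theta,\gamma,\zeta$ depends on $q$.

It remains to choose $q$. Since $\frac54-\frac73<-1$, the first term of \eqref{condition} is $O(1/q)$. Since $\liminf\gamma(m)/\log m>0$, the second series converges for some $q$. Its terms decrease to $0$ as $q\to\infty$, and hence so does its sum. Thus \eqref{condition} holds for large even $q$. Propositions~\ref{prop:spec} and~\ref{prop:mme} complete the proof.
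\end{proof}

Reversing all sequences in (ii) answers \cite[Question 1.6]{CP}.

\begin{corollary}
Let $g(1)=1$ and $g(n)=1+2\lfloor\log_2\log_2n\rfloor$ for $n\ge2$. For every $p\in\N$ there is a shift space with left almost specification with mistake function $g$ which has exactly $p$ ergodic measures of maximal entropy, all with full support. There is also such a shift with continuum many of them.
\end{corollary}

\begin{rem}
By \cite{Pav2}, the condition on $f$ in Theorem~\ref{thm:main}(ii) is necessary whenever $\Delta$ has more than one point. We make no such claim for the condition on $g$ in (ii). The next section shows that the condition on $g$ in (i) is necessary.
\end{rem}

\begin{rem}
Kucherenko, Schmoll and Wolf \cite[Theorem C]{KSW} also enlarge a coded shift so that every word occurs inside a generator, but they do so in order to obtain intrinsically ergodic examples. They describe the two measures of the Dyck shift by independent concatenation of generators, and our measures $\Phi(\nu)$ are of a similar kind. The long blocks of markers at the ends of our capsules are what keeps the number of mistakes small.
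\end{rem}

\begin{rem}\label{rem:seven}
If we use no capsules at all, the same proofs work with $\lambda=q$ and $\zeta=0$, except that full support is lost. With Lemma~\ref{lem:codes}(a) this realizes every $\Delta$ as $\Mmax(X)$ for a shift with almost specification and $g\equiv7$. So a bounded mistake function alone places no restriction on the simplex.
\end{rem}

\section{Bounded mistake functions allow only one fully supported measure}

We count words which begin and end with a given word $s$. Two fully supported measures of maximal entropy produce about $N^2$ such words of length at most $N$, after normalizing by entropy. We then show that a bounded number of mistakes turns an exponent $\alpha$ into $2\alpha-1$. This is incompatible with a polynomial upper bound.

\subsection*{Standing assumption}
From now on $X\subset\alf^\Z$ is any shift space with almost specification and a mistake function bounded by $\kappa\in\N$. We write $h=h(X)$.

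The first estimate is a standard packing argument (compare \cite{Pav1}).

\begin{lemma}\label{lem:poly}
We have $|\lang_n(X)|\le(n|\alf|)^{2\kappa}e^{nh}$ for all $n\in\N$.
\end{lemma}
\begin{proof}
Let $E\subset\lang_n(X)$ be a maximal set with pairwise distances greater than $2\kappa$. Then $|\lang_n(X)|\le(n|\alf|)^{2\kappa}|E|$. Almost specification turns distinct $k$-tuples of words from $E$ into distinct words of $\lang_{kn}(X)$. Letting $k\to\infty$ gives $|E|\le e^{nh}$.
\end{proof}

For $\DD\subset\lang(X)$ put
\[
\|\DD\|_N=\sum_{w\in\DD,\ |w|\le N}e^{-h|w|},\qquad
\alpha(\DD)=\liminf_{N\to\infty}\frac{\log\|\DD\|_N}{\log N}.
\]
By Lemma~\ref{lem:poly}, $\alpha(\DD)\le2\kappa+1$. For nonempty $s\in\lang(X)$, let $\Lo(s)$ be the set of words in $\lang(X)$ of the form $svs$, where $v$ may be empty.

Given $\mu\in\M(X)$, a nonempty word $w$ and $\eps>0$, we call a word of length $n$ \emph{$(\mu,w,\eps)$-typical} if the number of occurrences of $w$ in it is within $\eps n$ of $n\mu[w]$.

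\begin{lemma}\label{lem:loops}
Let $\mu\in\Mmax(X)$ be ergodic with full support, and fix $w$ and $\eps$. For each nonempty $s\in\lang(X)$ there are $L\in\N$ and $\DD\subset\Lo(s)$ such that $\alpha(\DD)\ge1$, and all prefixes and suffixes of length at least $L$ of words in $\DD$ are $(\mu,w,\eps)$-typical.
\end{lemma}
\begin{proof}
Put $I_0=0$ and
\[
I_n(x)=-\log\mu\big(x_{[0,n)}\mid x_{-1},x_{-2},\ldots\big)-nh.
\]
Then $I_{i+n}=I_i+I_n\circ\sigma^i$ almost everywhere, and $\int I_n\,d\mu=0$ because $h(\mu)=h$. Conditioning on the past shows that for every $E\subset\alf^n$ and $t\in\mathbb R$,
\begin{equation}\label{info}
\mu\{x: x_{[0,n)}\in E,\ I_n(x)\ge t\}\le|E|\,e^{-nh-t}.
\end{equation}
Take $E=\lang_n(X)$, apply Lemma~\ref{lem:poly} and integrate over $t\ge0$. This gives $\int I_n^+\,d\mu\le2\kappa\log(n|\alf|)+1$. As $I_n$ has mean zero, there is $K>0$ such that
\begin{equation}\label{L1}
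\int|I_n|\,d\mu\le K\log N\quad\text{for all }N\ge2\text{ and }0\le n\le N.
\end{equation}

Let $\Omega$ be the set of $x\in[s]$ such that $x_{[0,n)}$ and $x_{[|s|-n,|s|)}$ are typical for all $n\ge L$. Since $\mu[s]>0$, the ergodic theorem allows us to choose $L$ with $m:=\mu(\Omega)>0$. Let $\DD$ be the set of all words in $\Lo(s)$ whose prefixes and suffixes of length at least $L$ are typical.

Fix a large $N$, put $M=2K\log N/m$, and let
\[
A(x)=\{0\le i<N:\sigma^ix\in\Omega,\ |I_i(x)|\le M\}.
\]
By \eqref{L1} and Markov's inequality, $\int|A|\,d\mu\ge mN/2$. The integer part of $I_i(x)$ takes at most $2M+2$ values on $A(x)$. Hence at least $|A(x)|^2/(2M+2)$ ordered pairs $i,j\in A(x)$ satisfy $|I_j(x)-I_i(x)|\le1$. At most $2|s|N$ of them have $|j-i|<|s|$. By Jensen's inequality, the expected number of such pairs with $j-i\ge|s|$ is at least $cN^2/\log N$, where $c>0$ does not depend on $N$.

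For such a pair put $n=j-i$ and $y=\sigma^ix$. Then $y\in\Omega\cap\sigma^{-n}\Omega$, so $y_{[0,n+|s|)}\in\DD$. Also $I_n(y)\ge-1$. Let $E_n=\{v\in\alf^n:vs\in\DD\}$. Invariance of $\mu$ and \eqref{info} yield
\[
\frac{cN^2}{\log N}\le N\sum_{|s|\le n<N}|E_n|\,e^{1-nh}\le Ne^{1+h|s|}\,\|\DD\|_{N+|s|}.
\]
Thus $\alpha(\DD)\ge1$.
\end{proof}

Suppose that for each nonempty $s\in\lang(X)$ we are given two sets $\PP(s),\QQ(s)\subset\Lo(s)$. Let $p,r\in\lang(X)$ be nonempty, and let $u\in\PP(p)$ and $v\in\QQ(r)$. A word $u'v'\in\lang(X)$ with $|u'|=|u|$ and $|v'|=|v|$ is a \emph{$(p,r)$-splice} of $u$ and $v$ if $u'$ agrees with $u$ outside its last $|p|$ positions and $v'$ agrees with $v$ outside its first $|r|$ positions. We call $|u|$ the \emph{position} of the splice. Given $p$ and $r$, a splice and its position determine $u$ and $v$, because $u$ ends with $p$ and $v$ begins with $r$.

\begin{lemma}\label{lem:glue}
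Let $a,b\in\mathbb R$, and assume that $\alpha(\PP(s))\ge a$ and $\alpha(\QQ(s))\ge b$ for all nonempty $s\in\lang(X)$.
\begin{enumerate}[(i)]
\item We have $\alpha(\Lo(s))\ge a+b-1$ for all $s$.
\item Suppose that for all $p,r$ there is $K(p,r)$ such that no word is a $(p,r)$-splice at more than $K(p,r)$ positions. Then $\alpha(\Lo(s))\ge a+b$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c=1$ and $K\equiv1$ in case (i), and $c=0$ in case (ii). In both cases a word is a $(p,r)$-splice at no more than $K(p,r)N^c$ positions in $[1,N]$. Suppose that $\alpha(\Lo(s))<a+b-c$ for some $s$. Then there is $\eps>0$ such that
\begin{equation}\label{bad}
\|\Lo(s)\|_{2N}<N^{a+b-c-3\eps}
\end{equation}
for infinitely many $N$.

Let $k=2\kappa+1$. We define integers $N_1,\ldots,N_k$ and random words $u_j,v_j$, each taking finitely many values. Put $u_0=v_0=s$. Once $u_{j-1}$ and $v_{j-1}$ are defined, choose $N=N_j$ satisfying \eqref{bad} and so large that
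\begin{equation}\label{large}
\|\PP(p)\|_N\ge N^{a-\eps},\qquad\|\QQ(r)\|_N\ge N^{b-\eps},\qquad kK(p,r)\le N^\eps
\end{equation}
for every possible value $(p,r)$ of $(u_{j-1},v_{j-1})$. Given that value, choose $u_j\in\PP(p)$ and $v_j\in\QQ(r)$ independently, among the words of length at most $N_j$, with probabilities proportional to $e^{-h|u_j|}$ and $e^{-h|v_j|}$. All these words begin and end with $s$.

The word $u_j$ is a suffix of $u_k$, and $v_j$ is a prefix of $v_k$. So $u_kv_k$ contains the nested subwords $u_jv_j$, $0\le j\le k$, around its junction. By almost specification, $u_kv_k$ can be made into a word of $\lang(X)$ by at most $2\kappa<k$ changes. Hence for some $j\in\{1,\ldots,k\}$ no change falls in $u_jv_j$ outside $u_{j-1}v_{j-1}$. For that $j$ the words $u_j$ and $v_j$ have a $(u_{j-1},v_{j-1})$-splice.

This holds for every outcome. Therefore there are an index $j$ and a value $(p,r)$ of $(u_{j-1},v_{j-1})$ such that, conditionally on this value, $u_j$ and $v_j$ have a $(p,r)$-splice with probability at least $1/k$. Put $N=N_j$. By \eqref{large}, the sum of $e^{-h(|u|+|v|)}$ over the pairs $(u,v)\in\PP(p)\times\QQ(r)$ which have lengths at most $N$ and admit a splice is at least $N^{a+b-2\eps}/k$.

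Choose one splice for each of these pairs. The first copy of $p$ in $u$ and the last copy of $r$ in $v$ are unchanged, so the splice belongs to $\Lo(s)$. Each word is chosen for at most $K(p,r)N^c$ pairs. Thus
\[
\|\Lo(s)\|_{2N}\ge\frac{N^{a+b-2\eps}}{kK(p,r)N^c}\ge N^{a+b-c-3\eps},
\]
which contradicts \eqref{bad}.
\end{proof}

\begin{theorem}\label{thm:bounded}
A shift space with almost specification and a bounded mistake function has at most one fully supported ergodic measure of maximal entropy.
\end{theorem}
\begin{proof}
Suppose that $\mu\ne\nu$ are two such measures. Choose $w$ with $\mu[w]\ne\nu[w]$, and put $\eps=|\mu[w]-\nu[w]|/3$. Let $\PP(s)$ and $\QQ(s)$ be the sets given by Lemma~\ref{lem:loops} for $\mu$ and for $\nu$, respectively.

We check the hypothesis of Lemma~\ref{lem:glue}(ii). Suppose that one word is a $(p,r)$-splice at positions $i$ and $i+d$. Assume that $d$ is at least the constants $L$ belonging to $\PP(p)$ and to $\QQ(r)$. Consider the block of length $d$ between the two positions. Outside its first $|r|$ symbols it agrees with a prefix of a word of $\QQ(r)$. Outside its last $|p|$ symbols it agrees with a suffix of a word of $\PP(p)$. So the number of occurrences of $w$ in this block is within $\eps d+|r|$ of $d\nu[w]$, and within $\eps d+|p|$ of $d\mu[w]$. This forces $\eps d\le|p|+|r|$. Hence $d$ is bounded in terms of $p$ and $r$, as required.

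Let $\alpha_*=\inf_s\alpha(\Lo(s))$. Lemma~\ref{lem:glue}(ii) and Lemma~\ref{lem:poly} give $2\le\alpha_*\le2\kappa+1$. Now apply Lemma~\ref{lem:glue}(i) with $\PP=\QQ=\Lo$ and $a=b=\alpha_*$. We obtain $\alpha_*\ge2\alpha_*-1$, that is, $\alpha_*\le1$. This is a contradiction.
\end{proof}

A shift space is \emph{entropy minimal} if all its proper subshifts have smaller entropy. Equivalently, all its measures of maximal entropy have full support. Theorems~\ref{thm:main}(i) and~\ref{thm:bounded} together give the following dichotomy.

\begin{corollary}
For a mistake function $g$ the following are equivalent:
\begin{enumerate}[(i)]
\item $g$ is bounded;
\item every shift space with almost specification with $g$ has at most one fully supported ergodic measure of maximal entropy;
\item every entropy minimal shift space with almost specification with $g$ has a unique measure of maximal entropy.
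\end{enumerate}
If these conditions fail, then every nonempty metrizable Choquet simplex is affinely homeomorphic to $\Mmax(X)$ for some entropy minimal shift space $X$ with almost specification with $g$.
\end{corollary}

\end{document}
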